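\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the onion star theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\.zyk, Defrain, Okrasa, and Pilipczuk proved that $2t+1$ vertices of
sufficiently high pairwise arc-connectivity force an immersion of the
$t$-onion star. They also proved that, when there is no such immersion, two
large opposite flows between a pair of vertices can be partly uncrossed. Their
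argument is Ramsey-theoretic and gives bounds of tower type.

We give a short proof of both results that assumes only Menger's theorem. The
idea is to shorten all paths simultaneously, by a fixed-point argument, until
each of them meets only a few others. Onions can then be collected greedily.
The bounds become polynomial: arc-connectivity $320t^4$ suffices in the first
result, and flows of size $8t(6t+k)$ suffice in the second to obtain $k$ paths
in each direction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A digraph $D$ contains a digraph $H$ as an \emph{immersion} if the vertices of
$H$ can be placed at distinct vertices of $D$ so that the arcs of $H$ are
realized by arc-disjoint directed paths. For the corresponding undirected
notion, Wollan~\cite{Wol15} showed that $t+1$ vertices, every two of which are
joined by $t^2$ edge-disjoint paths, force an immersion of $K_t$. Bo\.zyk,
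Defrain, Okrasa, and Pilipczuk~\cite{BDOP22} found a directed counterpart, with
the clique replaced by the \emph{$t$-onion star}. This digraph has a center and
$2t$ leaves. Half of the leaves receive two arcs from the center and send one
back, and the other half receive one arc and send two back.

The results of~\cite{BDOP22} have since been used by Bria\'nski, Hatzel,
Okrasa, and Pilipczuk, first to prove the Erd\H{o}s--P\'osa property of
tripods~\cite{BHOP24} and then in their grid theorem for directed
immersions~\cite{BHOP26}. To our knowledge, the original proof has not been
simplified.

\paragraph*{Our contribution.}
Write $\mu(x,y)$ for the largest size of a family of arc-disjoint paths from
$x$ to $y$. We give a short proof of the main result of Bo\.zyk et
al.~\cite[Theorem~1.3]{BDOP22}, with a polynomial in place of their tower-type
function.

\begin{theorem}\label{thm:main}
Let $t$ be a positive integer and let $X$ be a set of $2t+1$ vertices of a
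digraph~$D$. If $\mu(x,y)\geq 320t^4$ for all distinct $x,y\in X$, then the
$t$-onion star is an immersion of~$D$.
\end{theorem}

The same argument gives their second result~\cite[Theorem~1.4]{BDOP22}, again
with a polynomial bound.

\begin{theorem}\label{thm:uncross}
Let $t,k$ be positive integers and let $D$ be a digraph with no immersion of
the $t$-onion star. If distinct vertices $x,y$ satisfy
$\mu(x,y),\mu(y,x)\geq 8t(6t+k)$, then $D$ has $2k$ pairwise arc-disjoint
paths, of which $k$ go from $x$ to $y$ and $k$ go from $y$ to $x$.
\end{theorem}

In both theorems one has a family $\cP$ of arc-disjoint paths leaving a vertex
$x$ and a family $\cQ$ of arc-disjoint paths entering it, and the difficulty is
that the two families may share arcs. The proof in~\cite{BDOP22} uses the
bipartite Ramsey theorem to reach the case where the intersection graph of
$\cP$ and $\cQ$ is complete. It then extracts the $2t$ branches of the star,
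called onions, one at a time. A single onion may meet all the other paths, so a
complete intersection graph must be recovered after each extraction. This takes
a case analysis of ``safe'' and ``dangerous'' crossings, a random choice, and
two applications of the K\H{o}v\'ari--S\'os--Tur\'an theorem. For the main
result, the whole procedure is repeated $4t^2$ times.

We make the intersection graph sparse instead. The paths are trimmed just once,
so that all degrees are at most $d$ and every path that was shortened has
degree exactly $d$. Now an onion formed from three paths interferes with at
most $3d$ paths. If the intersection graph has many edges, we can therefore
collect an onion star greedily. If it has few edges, then few paths were
shortened, and among the others we can choose arc-disjoint ones greedily.

The trimming step is a variant, with quotas, of the stable matching theorem of
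Gale and Shapley~\cite{GS62}: every path prefers the arcs that are closer to
$x$ along it. Stable matchings were used to splice two families of paths by
Conforti, Hassin, and Ravi~\cite{CHR03}; see also~\cite{DT06,CL16} for related
arguments. Our proof of this step follows the fixed-point view of stable
matchings~\cite{Ada00,Fle03}. Greedy selection from an intersection graph of
bounded degree also appears in~\cite{BHOP24}, where the degree bound is derived
from the results of~\cite{BDOP22}. We keep two elementary steps
of~\cite{BDOP22}, and prove them again here: the way one onion is assembled
from three paths, and the use of Menger's theorem, which follows
Wollan~\cite{Wol15}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Digraphs and paths.}
Digraphs are finite and loopless, and may have parallel arcs. A \emph{path} is
a directed walk with at least one arc and no repeated arc. It is \emph{simple}
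if it also repeats no vertex. If a simple path $Q$ visits $u$ before $v$, then
$Q[u,v]$ is its subpath from $u$ to $v$. Two paths \emph{meet} if they share an
arc.

\begin{theorem}[Menger~\cite{Men27}]\label{thm:menger}
Let $a,b$ be distinct vertices of a digraph. If at least $N$ arcs leave every
vertex set that contains $a$ but not $b$, then there are $N$ pairwise
arc-disjoint simple paths from $a$ to $b$.
\end{theorem}

A pair $(\cP,\cQ)$ is \emph{rooted at $x$} if $\cP$ is a family of pairwise
arc-disjoint simple paths starting at $x$, and $\cQ$ is a family of pairwise
arc-disjoint simple paths ending at $x$. Its \emph{intersection graph} is the
simple bipartite graph with sides $\cP$ and $\cQ$ in which $P\in\cP$ and
$Q\in\cQ$ are adjacent when they meet.

\paragraph{Immersions.}
Let $x,v$ be distinct vertices. An \emph{out-onion at $x$} with \emph{tip} $v$
consists of three pairwise arc-disjoint paths, two from $x$ to $v$ and one from
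$v$ to $x$. An \emph{in-onion} is defined in the same way, with one path from
$x$ to $v$ and two from $v$ to $x$. Thus an immersion of the $t$-onion star
with center $x$ amounts to $t$ out-onions and $t$ in-onions at $x$ that are
pairwise arc-disjoint and have $2t$ distinct tips.

\section{Sparsification Lemma}\label{sec:sparse}

Our goal in this section is to show that, without an onion star, the
intersection graph of a rooted pair has small maximum degree once a few paths
are discarded.

\begin{lemma}[Sparsification Lemma]\label{lem:sparse}
Let $t,d,N$ be positive integers, and let $(\cP,\cQ)$ be a pair rooted at $x$
in a digraph $D$, with $|\cP|=|\cQ|=N$. Suppose $D$ has no immersion of the
$t$-onion star with center $x$. Then one can discard fewer than $2tN/d+6td$
paths from each of $\cP$ and $\cQ$ so that the intersection graph of the
remaining paths has maximum degree less than $d$.
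\end{lemma}

We begin with the trimming step. A \emph{trimming} of $\cP$ is a family
obtained by replacing each path of $\cP$ with a nonempty prefix. A trimming of
$\cQ$ is obtained by replacing each path with a nonempty suffix. Two such
trimmings again form a pair rooted at $x$. A path of a trimming is \emph{whole}
if it equals the path it came from.

\begin{lemma}\label{lem:trim}
For every rooted pair $(\cP,\cQ)$ and every positive integer $d$, there are
trimmings $\cP^*$ of $\cP$ and $\cQ^*$ of $\cQ$ such that, in the intersection
graph of $(\cP^*,\cQ^*)$, every path has degree at most $d$ and every path of
degree less than $d$ is whole.
\end{lemma}

\begin{proof}
For a trimming $\cA$ of $\cP$, let $\Phi(\cA)$ be the trimming of $\cQ$ that
takes from each path its longest suffix meeting at most $d$ paths of $\cA$. For
a trimming $\cB$ of $\cQ$, let $\Psi(\cB)$ be the trimming of $\cP$ that takes
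from each path its longest prefix meeting at most $d$ paths of~$\cB$. These
suffixes and prefixes are nonempty, because an arc lies on at most one path of
any trimming.

For two trimmings of the same family, write $\cA\preceq\cA'$ if each path of
$\cA$ is contained in the corresponding path of $\cA'$. Whatever meets a path
also meets its extensions, so both $\Phi$ and $\Psi$ reverse this order. Hence
$\Theta=\Psi\circ\Phi$ preserves it. Since $\Theta(\cP)\preceq\cP$, we obtain
\[
  \cP\succeq\Theta(\cP)\succeq\Theta(\Theta(\cP))\succeq\cdots,
\]
and by finiteness this sequence reaches a fixed point $\cP^*$ of $\Theta$. Put
$\cQ^*=\Phi(\cP^*)$, so that also $\cP^*=\Psi(\cQ^*)$.

By these two equalities, all degrees are at most $d$. If a path of degree less
than $d$ were not whole, we could extend it by one arc. It would then meet at
most one more path of the opposite trimming, so at most $d$ in total,
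contradicting its maximality.
\end{proof}

Next, a path of large degree yields an onion, with some freedom in the choice
of its tip.

\begin{lemma}\label{lem:onion}
Let $(\cP,\cQ)$ be a pair rooted at $x$ and let $Z$ be a set of vertices. If
$Q\in\cQ$ has at least $|Z|+2$ neighbors in the intersection graph, then the
union of $Q$ and some two of its neighbors contains an out-onion at $x$ whose
tip is not in $Z$. The same holds for a path of $\cP$, with an in-onion in
place of an out-onion.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_m$ be the neighbors of $Q$. Let $a_i$ be the first arc of
$P_i$ that lies on $Q$, and let $v_i$ be its tail. The arcs $a_i$ are distinct
and $Q$ is a simple path ending at $x$, so the vertices $v_i$ are distinct and
different from $x$. Renumber so that $Q$ visits $v_1,\ldots,v_m$ in this order.
As $m\geq|Z|+2$, there is $j\geq2$ with $v_j\notin Z$. The prefixes
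$P_1[x,v_1]$ and $P_j[x,v_j]$ meet neither $Q$ nor each other. Hence the three
paths
\[
  P_1[x,v_1]\,Q[v_1,v_j],\qquad P_j[x,v_j],\qquad Q[v_j,x]
\]
form an out-onion with tip $v_j$. For the second assertion, reverse all arcs
and exchange the roles of $\cP$ and $\cQ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $G$ be the intersection graph of the pair $(\cP^*,\cQ^*)$ from
Lemma~\ref{lem:trim}. It suffices to prove that
\begin{equation}\label{eq:edges}
  |E(G)|<2tN+6td^2.
\end{equation}
Indeed, each side of $G$ then has fewer than $2tN/d+6td$ paths of degree $d$,
and we discard the paths they came from. All other paths of $G$ are whole and
have degree less than $d$.

Suppose that \eqref{eq:edges} fails. We build an onion star in $2t$ rounds,
finding an out-onion in each of the first $t$ rounds and an in-onion in each of
the others. Every round will delete at most $3d$ vertices of $G$, and hence at
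most $3d^2$ edges.

At the start of a round, at most $(2t-1)\cdot3d^2$ edges have been deleted, so
more than $2tN$ remain. Each side has at most $N$ paths, so each side of the
remaining graph has a path of degree at least $2t+1$. Let $Z$ be the set of
tips found so far; then $|Z|+2\leq2t+1$. Lemma~\ref{lem:onion}, applied to the
remaining paths, gives an onion of the required type with a new tip, contained
in the union of one path and two of its neighbors. Delete all neighbors of
these three paths. This deletes at most $3d$ paths, including the three paths
themselves. No surviving path meets any of the three, so all later onions are
arc-disjoint from this one.

The $2t$ onions form an immersion of the $t$-onion star with center $x$, a
contradiction.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
\label{sec:proof}

Both theorems follow from one statement, which uncrosses several groups of
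paths at once.

\begin{theorem}\label{thm:groups}
Let $t,k,r$ be positive integers and put $n=8rt(6t+rk)$. Let $(\cP,\cQ)$ be a
pair rooted at $x$ in a digraph $D$, where each of $\cP$ and $\cQ$ is
partitioned into $r$ groups of $n$ paths. If $D$ has no immersion of the
$t$-onion star with center $x$, then one can select $k$ paths from each of the
$2r$ groups so that all selected paths are pairwise arc-disjoint.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sparse} with $N=rn$ and $d=4rt$. Since $n/2=6td+rkd$, the
number of paths discarded from each side is less than
\[
  2tN/d+6td=n/2+6td=n-rkd.
\]
So every group keeps more than $rkd$ paths. Select any $k$ remaining paths from
each group of $\cP$. Together they meet at most $rk(d-1)$ remaining paths of
$\cQ$. Hence every group of $\cQ$ has at least $k$ paths that meet none of
them, and we select $k$ of those.
\end{proof}

Theorem~\ref{thm:uncross} follows by taking $r=1$, with $\cP$ a family of
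$8t(6t+k)$ arc-disjoint paths from $x$ to $y$ and $\cQ$ such a family from $y$
to $x$, all shortened to simple paths. The case $r=k=1$ recovers the Onion
Harvesting Lemma~\cite[Lemma~3.1]{BDOP22} with a quadratic bound: a rooted pair
with $8t(6t+1)$ paths on each side and a complete intersection graph forces an
immersion of the $t$-onion star.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=\{x,y_1,\ldots,y_{2t}\}$, and put $n=160t^3$ and $N=2tn=320t^4$. Add
to $D$ a new vertex $z$ and $n$ parallel arcs from each $y_i$ to $z$. Consider
a vertex set $S$ that contains $x$ but not $z$. If $S$ contains every $y_i$,
then all $N$ new arcs leave $S$. If $S$ misses some $y_i$, then at least
$\mu(x,y_i)\geq N$ arcs leave $S$. By Theorem~\ref{thm:menger} there are $N$
arc-disjoint simple paths from $x$ to $z$, and they use all the new arcs.
Removing their last arcs gives a family $\cP$ of arc-disjoint simple paths in
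$D$, consisting of $n$ paths from $x$ to $y_i$ for each $i$. The same argument
with all arcs reversed gives a family $\cQ$ of arc-disjoint simple paths in
$D$, consisting of $n$ paths from $y_i$ to $x$ for each $i$.

Group the paths of each family by their endpoint $y_i$, and apply
Theorem~\ref{thm:groups} in $D$ with $r=2t$ and $k=2$; note that
$8rt(6t+rk)=n$. Either $D$ has the desired immersion, or we obtain pairwise
arc-disjoint paths, two from $x$ to $y_i$ and two from $y_i$ to $x$ for
every~$i$. In the latter case, these paths contain an out-onion with tip $y_i$
for each $i\leq t$ and an in-onion with tip $y_i$ for each $i>t$. Together the
onions form an immersion of the $t$-onion star.
\end{proof}

\begin{thebibliography}{BDOP22}

\bibitem[Ada00]{Ada00}
H.~Adachi.
On a characterization of stable matchings.
\emph{Economics Letters}, 68:43--49, 2000.

\bibitem[BDOP22]{BDOP22}
{\L}.~Bo\.zyk, O.~Defrain, K.~Okrasa, and M.~Pilipczuk.
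On digraphs without onion star immersions.
arXiv:2211.15477, 2022.

\bibitem[BHOP24]{BHOP24}
M.~Bria\'nski, M.~Hatzel, K.~Okrasa, and M.~Pilipczuk.
Erd\H{o}s-P\'osa property of tripods in directed graphs.
arXiv:2408.16733, 2024.

\bibitem[BHOP26]{BHOP26}
M.~Bria\'nski, M.~Hatzel, K.~Okrasa, and M.~Pilipczuk.
Potatoes and onions.
arXiv:2610.20391, 2026.

\bibitem[CHR03]{CHR03}
M.~Conforti, R.~Hassin, and R.~Ravi.
Reconstructing edge-disjoint flow paths.
\emph{Operations Research Letters}, 31:273--276, 2003.

\bibitem[CL16]{CL16}
J.~Chuzhoy and S.~Li.
A polylogarithmic approximation algorithm for edge-disjoint paths with
congestion~2.
\emph{Journal of the ACM}, 63(5), 2016. arXiv:1208.1272.

\bibitem[DT06]{DT06}
R.~Diestel and C.~Thomassen.
A Cantor--Bernstein theorem for paths in graphs.
\emph{American Mathematical Monthly}, 113:161--166, 2006.

\bibitem[Fle03]{Fle03}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
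\emph{Mathematics of Operations Research}, 28:103--126, 2003.

\bibitem[GS62]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem[Men27]{Men27}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fundamenta Mathematicae}, 10:96--115, 1927.

\bibitem[Wol15]{Wol15}
P.~Wollan.
The structure of graphs not admitting a fixed immersion.
\emph{Journal of Combinatorial Theory, Series B}, 110:47--66, 2015.

\end{thebibliography}

\end{document}
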